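\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\Acal}{\mathcal A}\newcommand{\Bcal}{\mathcal B}\newcommand{\Ccal}{\mathcal C}
\newcommand{\Dcal}{\mathcal D}\newcommand{\Ecal}{\mathcal E}\newcommand{\Kcal}{\mathcal K}
\newcommand{\Mcal}{\mathcal M}\newcommand{\Pcal}{\mathcal P}\newcommand{\Rcal}{\mathcal R}
\newcommand{\Ucal}{\mathcal U}\newcommand{\Vcal}{\mathcal V}\newcommand{\Wcal}{\mathcal W}
\newcommand{\Zcal}{\mathcal Z}
\newcommand{\PrL}{\mathrm{Pr}^L}
\newcommand{\PrSt}{\mathrm{Pr}^L_{\mathrm{St}}}
\newcommand{\Catcc}{\widehat{\mathrm{Cat}}_{\mathrm{cocompl}}}
\newcommand{\Spc}{\mathrm{Spc}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\modd}{\text{\normalfont-mod}}
\newcommand{\modpr}{\text{\normalfont-mod}_{\mathrm{pr}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\shom}{\mathscr{H}\kern-2pt om}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
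\DeclareMathOperator{\Funct}{Funct}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\cofib}{cofib}\DeclareMathOperator{\const}{const}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{definition}
\newtheorem{notation}[subsubsection]{Notation}
\newtheorem{construction}[subsubsection]{Construction}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{example}[subsubsection]{Example}

\title{Limits of presentable $(\infty,n)$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for every $n\geq 2$, the small $\infty$-categories $I$ such that the $\infty$-category $n\PrL$ of presentable $(\infty,n)$-categories admits limits of shape $I$. They are the ones whose idempotent completion receives an initial functor from a space. The answer is the same in the stable setting. In particular, Stefanich's conjecture that $n\PrL$ is complete, which Aoki disproved for $n=2$, fails for every $n \geq 2$, and it fails already for sequential limits. We also prove a converse to the passage to adjoints theorem, and show that presentable $(\infty,n)$-categories with nonpresentable Hom objects exist exactly when $n\geq 3$.
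\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every presentable $(\infty,1)$-category admits small limits, and so does the $(\infty,1)$-category $\PrL$ that they form. In \cite{Ste}, Stefanich extended $\PrL$ to a sequence $n\PrL$, whose objects are called presentable $(\infty,n)$-categories. He proved that these objects admit all conical colimits, as well as conical limits of left adjointable diagrams, and he conjectured that $n\PrL$ has all small limits. Aoki \cite{Aok} showed that the conjecture is false for $n=2$.

The purpose of this paper is to decide, for every $n$ and every shape of diagram, whether limits of that shape exist. It turns out that past the first few categorical levels a shape can only have limits for a formal reason, and that its limits are then preserved by every morphism.

From now on we drop the symbol $\infty$, and speak of categories and $n$-categories.

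\subsection{Conical limits}
Let $\Catcc$ be the category of large categories with small colimits, and let $\kappa_0$ be the smallest large cardinal. Starting from $0\PrL=\Spc$, one defines $n\PrL$ to be the category of $\kappa_0$-compact objects in the category $(n-1)\PrL\modd$ of modules in $\Catcc$. Starting from spectra instead, one obtains the stable variant $n\PrSt$. Every $(n-1)\PrL$-module $\Ccal$ underlies an $n$-category $\psi_n(\Ccal)$. This has all small conical colimits, and each limit that exists in $\Ccal$ is conical in $\psi_n(\Ccal)$ \cite[theorem 5.4.6]{Ste}.

\begin{definition}
We say that a small category $I$ is grounded if there is a space $X$ and an initial functor from $X$ to the idempotent completion $I^\natural$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{thm main}
Let $I$ be a small category. The following conditions are equivalent:
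\begin{enumerate}[\normalfont (i)]
\item The category $I$ is grounded.
\item For every $n\geq 2$ and every $(n-1)\PrL$-module $\Ccal$, the $n$-category $\psi_n(\Ccal)$ admits conical limits of shape $I$, and these are preserved by all morphisms of modules.
\item For some $n\geq 3$, every presentable $n$-category admits limits of shape $I$.
\item For some $n\geq 2$, at least one of $n\PrL$ and $n\PrSt$ admits limits of shape $I$.
\end{enumerate}
\end{theorem}

The bounds in (iii) and (iv) cannot be lowered, since presentable $1$-categories and presentable $2$-categories, among them $\PrL$ and $\PrSt$, have all small limits \cite[theorem D]{Aok}. The implication from (i) to (ii) is an easy consequence of known results. The content of the theorem is that (iv) implies (i).

\begin{corollary}\label{coro examples}
Let $n\geq 2$. The categories $n\PrL$ and $n\PrSt$ do not admit all pullbacks, all equalizers, all totalizations, or all limits of shape $\mu^\op$ for any limit ordinal $\mu > 0$. They admit limits indexed by a poset if and only if each component of the poset has a least element.
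\end{corollary}

Thus \cite[conjecture 5.5.1]{Ste} holds precisely for $n\leq 1$.

\subsection{The passage to adjoints property}
Stefanich's passage to adjoints theorem produces a limit for a diagram of any shape, as long as all of its arrows are left adjointable. Of course it is enough for this to happen on an initial subcategory. Our second result says that, among sieves, nothing less is enough.

\begin{theorem}\label{thm sieve}
Let $n\geq 2$, let $I$ be a connected small category, and let $L\subset I$ be a nonempty sieve. The following conditions are equivalent:
\begin{enumerate}[\normalfont (i)]
\item Every diagram $I\to n\PrL$ whose restriction to $L$ is left adjointable has a limit.
\item The inclusion $L\to I$ is initial.
\end{enumerate}
The same holds for $n\PrSt$.
\end{theorem}

The case $L=I$ is the existence of limits proven in \cite{Ste}, and the excluded case $L=\emptyset$ is answered by theorem \ref{thm main}. Left adjoints cannot be traded for right adjoints either: in corollary \ref{coro kernel} we give a right adjointable cospan of free modules which has no limit.

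\subsection{Hom objects}
Two objects of a presentable $n$-category have a Hom object in $(n-2)\PrL\modd$, and \cite[remark 1.1.3]{Ste} raises the question of whether it is presentable. Aoki showed that it is when $n\leq 2$. He also showed that there is a stable presentably symmetric monoidal $3$- or $4$-category in which the endomorphisms of the unit are not presentable \cite[theorem C]{Aok}; his argument does not say which of the two values occurs. We show that all values $n\geq 3$ occur.

\begin{theorem}\label{thm hom}
Let $n\geq 2$.
\begin{enumerate}[\normalfont (i)]
\item The symmetric monoidal categories $n\PrL$ and $n\PrSt$ are not closed. Each contains an object $\Mcal$ such that $\shom(\Mcal,1)$ is not presentable.
\item There is a stable presentably symmetric monoidal $(n+1)$-category in which the endomorphism object of the unit is not a presentable $n$-category.
\end{enumerate}
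\end{theorem}

\subsection{The method, and earlier work}
The closest earlier work is \cite{Aok}. Aoki finds one cospan in $2\PrL$ without a limit, by comparing the closures under colimits of the images of certain functors. Our arguments also come down to showing that a module is not generated by a small set of objects. We work, however, with a different example, which makes sense over any base and therefore at all categorical levels at once. It is the kernel $\Kcal$ of the colimit functor on diagrams of shape $0\to1\leftarrow2\to3$. For each regular cardinal $\lambda$ we write down a diagram whose colimit vanishes by an induction of length $\lambda$. Passing to germs at $\lambda$ shows that this diagram cannot be built out of smaller objects of $\Kcal$.

We then construct two families of diagrams whose limits are nonpresentable for the same reason as $\Kcal$. They impose two conditions on the slices of any category $I$ satisfying item (iv) of theorem \ref{thm main}. Finally we show that these conditions force $I$ to be grounded. This last step uses sheaves for the atomic topology, a notion that goes back to \cite{BD}.

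The positive half of theorem \ref{thm main} rests on the agreement of limits and colimits over spaces in $\PrL$, for which see \cite[example 4.3.11]{HL} and its generalization in \cite{BM}. In the proof of theorem \ref{thm hom} we borrow from \cite[lemma 4.18]{Aok} the idea of passing to a free commutative algebra and extracting its part of degree one.

\subsection{Organization}
In section 2 we prove the obstruction to presentability on which all our negative results depend. Section 3 constructs the two families of diagrams. Section 4 studies grounded categories, and contains the proofs of theorems \ref{thm main} and \ref{thm sieve}. Section 5 proves theorem \ref{thm hom}.

\subsection{Conventions and notation}
We use the language of \cite{HTT} and \cite{HA}, and the conventions on universes of \cite{Ste}. Spaces, and regular cardinals other than $\kappa_0$, are small. We write $\Pcal(I)$ for the category of presheaves on $I$, $h_i$ for the presheaf represented by $i$, and $|I|$ for the geometric realization of $I$. A functor is initial if its opposite is cofinal, so that restricting along it does not change limits. A sieve in $I$ is a full subcategory $L$ which contains the source of every arrow whose target is in $L$. We put $L_{/i}=L\times_I I_{/i}$. An object is weakly initial if it admits a map to every object.

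\section{An obstruction to presentability}

In this section we give a criterion for a module not to be presentable. We begin in \ref{sub modules} by collecting what we need from \cite{Ste}, and in \ref{sub acyclic} we discuss objects which do not distinguish a given space from a point. In \ref{sub long} we introduce the diagrams $P_\lambda$ and study maps into them. The criterion is deduced in \ref{sub obstruction}.

\subsection{Presentable modules}\label{sub modules}
Let $\Ecal$ be a commutative algebra in $\Catcc$. We write $\Ecal\modd$ for its category of modules in $\Catcc$, and $\Ecal\modpr$ for the full subcategory of presentable (that is, $\kappa_0$-compact) modules. We will use the following facts.
\begin{enumerate}[(P1)]
\item We have $\Ecal\modd=\Ind_{\kappa_0}(\Ecal\modpr)$ and $\Spc\modpr=\PrL$. The subcategory $\Ecal\modpr$ is closed under tensor products and contains $\Ecal\otimes\Ccal$ for every presentable category $\Ccal$. It is the closure of $\Ecal\otimes\Pcal([1])$ under small colimits \cite[section 5.1]{Ste}. In particular, a small diagram has a limit in $\Ecal\modpr$ if and only if its limit in $\Ecal\modd$ is presentable.
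\item The forgetful functor $\Ecal\modd\to\Catcc$ preserves limits and colimits. The forgetful functor from $\Catcc$ to large categories preserves limits and $\kappa_0$-filtered colimits (\cite[section 4.2.3]{HA} and the proof of \cite[proposition 5.1.4]{Ste}).
\item For $\Ccal$ in $\Catcc$ and $J$ small we have $\Ccal\otimes\Funct(J,\Spc)=\Funct(J,\Ccal)$, compatibly with restriction and left Kan extension. If $\Ccal$ is pointed then $\Ccal\otimes\Spc_*=\Ccal$. For presentable $\Ccal$ see \cite[sections 4.8.1 and 4.8.2]{HA}. The general case follows by applying $\Ind_{\kappa_0}$ and working in the next universe.
\end{enumerate}

By a submodule we mean a full subcategory closed under small colimits and under the action of $\Ecal$.

\begin{lemma}\label{lemma generation}
\begin{enumerate}[\normalfont (i)]
\item The colimit of a diagram in $\Ecal\modd$ is generated under colimits by the images of its terms. A tensor product $\Ccal\otimes_\Ecal\Dcal$ is generated under colimits by the image of $\Ccal\times\Dcal$.
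\item Every presentable $\Ecal$-module has a small set of generators, meaning a small set of objects contained in no proper submodule.
\end{enumerate}
\end{lemma}
\begin{proof}
By (P2), a colimit of modules is a colimit in $\Catcc$. The universal cocone factors through the subcategory generated under colimits by its image. The inclusion of that subcategory therefore has a section, and is an equivalence. The same argument applies to tensor products in $\Catcc$, and the bar construction then gives the claim for relative tensor products.

It follows from (i) that the modules with a small set of generators are closed under small colimits. They include $\Ecal\otimes\Pcal([1])$, so (ii) follows from (P1).
\end{proof}

\subsection{Acyclic objects}\label{sub acyclic}
For a space $F$ and an object $c$ of a cocomplete category, we denote by $F\otimes c$ the colimit of the constant diagram on $F$ with value $c$.

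\begin{definition}
We say that $c$ is $F$-acyclic if the projection $F\otimes c\to c$ is an equivalence.
\end{definition}

Thus the $\emptyset$-acyclic objects are the initial objects. Colimit preserving functors preserve $F$-acyclicity, and the $F$-acyclic objects of any module form a submodule.

\begin{lemma}\label{lemma descent}
Let $\Bcal$ be an $F$-acyclic object of $\Catcc$. Then every object of $\Bcal$ is $F$-acyclic, and is $\Omega_sF$-acyclic for each point $s$ of $F$.
\end{lemma}
\begin{proof}
By (P3), the projection $F\otimes\Bcal\to\Bcal$ is the functor $\colim:\Funct(F,\Bcal)\to\Bcal$. Since it is an equivalence, the counit $F\otimes b\to b$ of its adjunction with the diagonal is an equivalence. The left Kan extension $s_!:\Bcal\to\Funct(F,\Bcal)$ is a section of $\colim$, so it is an equivalence too. Hence the unit $b\to s^*s_!b=\Omega_sF\otimes b$ is an equivalence. This unit is a section of the projection to $b$.
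\end{proof}

\begin{notation}\label{notation base}
For the rest of the paper we fix $n\geq2$, and let $\Wcal$ be either $(n-2)\PrL$ or $(n-2)\PrSt$, where $0\PrSt=\Sp$. We set
\[
\Vcal=\Wcal\modpr,\qquad \Rcal=\Vcal\modpr .
\]
Thus $\Rcal$ is $n\PrL$ or $n\PrSt$. Both $\Vcal$ and $\Rcal$ are pointed, by the trivial category $0$.
\end{notation}

\begin{lemma}\label{lemma homology}
If the unit of $\Wcal$ is $F$-acyclic, then $F$ has the integral homology of a point.
\end{lemma}
\begin{proof}
This is clear for $\Spc$ and $\Sp$. If the unit $\Ecal$ of $\Ecal\modpr$ is $F$-acyclic, then so is the unit of $\Ecal$, by (P2) and lemma \ref{lemma descent}. We conclude by induction.
\end{proof}

\subsection{Long diagrams with trivial colimit}\label{sub long}
Let $\Zcal$ be the poset $0\to1\leftarrow2\to3$.

\begin{construction}\label{construction P}
Let $\lambda$ be a regular cardinal. We regard it as a poset, and write $\lambda^\delta$ for its underlying set. For $\alpha<\lambda$, let $h_{<\alpha}\subset h_\alpha$ be the presheaf on $\lambda$ whose value is a point at each $\beta<\alpha$, and is empty elsewhere. We define $P_\lambda:\Zcal\to\PrL$ to be the diagram
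\[
\Spc\xrightarrow{\ \const\ }\Pcal(\lambda)\xleftarrow{\ \theta\ }\Pcal([1]\times\lambda^\delta)\xrightarrow{\ r\ }\Pcal(\lambda^\delta).
\]
Here $r$ is induced by the projection, and $\theta$ is the colimit preserving functor which takes the arrow $(0,\alpha)\to(1,\alpha)$ to the inclusion $h_{<\alpha}\to h_\alpha$.
\end{construction}

\begin{lemma}\label{lemma vanishing}
The colimit of $P_\lambda$ is trivial.
\end{lemma}
\begin{proof}
The span $1\leftarrow2\to3$ is cofinal in $\Zcal$, so the colimit is the localization of $\Pcal(\lambda)$ at the maps $h_{<\alpha}\to h_\alpha$. A presheaf $x$ is local if $x(\alpha)\to\lim_{\beta<\alpha}x(\beta)$ is an equivalence for all $\alpha$. By transfinite induction, such an $x$ is terminal.
\end{proof}

The next two lemmas express the idea that a diagram which is small compared to $\lambda$ cannot take advantage of this vanishing.

\begin{lemma}\label{lemma germ}
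Let $\kappa\leq\lambda$ be regular cardinals. Let $Y:\Zcal\to\PrL$ be a diagram of $\kappa$-compactly generated categories and functors preserving $\kappa$-compact objects. Let $y$ be an object of $Y(0)$ such that $y$ and $F\otimes y$ are $\kappa$-compact, and whose image in $\colim Y$ is $F$-acyclic. Then for every presentable category $\Ccal$ and every morphism of diagrams $f:Y\to\Ccal\otimes P_\lambda$ in $\PrL$, the object $f_0(y)$ of $\Ccal$ is $F$-acyclic.
\end{lemma}
\begin{proof}
The diagram $\Ccal\otimes P_\lambda$ has the form
\[
\Ccal\xrightarrow{\const}\Funct(\lambda^\op,\Ccal)\xleftarrow{\theta}\Funct([1]^\op,\Ccal^\lambda)\xrightarrow{r}\Ccal^\lambda ,
\]
where $\Ccal^\lambda=\Funct(\lambda^\delta,\Ccal)$ and $r$ takes an arrow $w_1\to w_0$ to $w_0$. Fix an object $t$ of $\Ccal$ and consider the functor
\[
\gamma:\Funct(\lambda^\op,\Ccal)\to\Spc^\op,\qquad \gamma(x)=\colim_{\beta<\lambda}\Hom_\Ccal(x(\beta),t),
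\]
where the colimit is formed in $\Spc$. Since $\lambda$-filtered colimits of spaces commute with $\lambda$-small limits \cite[proposition 5.3.3.3]{HTT}, the functor $\gamma$ preserves $\kappa$-small colimits. Note that $\gamma\circ\const=\Hom_\Ccal(-,t)$.

We claim that $\gamma\theta$ factors through $r$. Let $w=(w_\alpha)$ be an object of $\Ccal^\lambda$, and let $\sigma_w$ be the morphism $(\emptyset\to w)\to(w=w)$. The value of $\theta(\sigma_w)$ at $\beta$ is the inclusion
\[
\coprod_{\alpha>\beta}w_\alpha\longrightarrow\coprod_{\alpha\geq\beta}w_\alpha .
\]
In other words, if $x$ denotes the target of $\theta(\sigma_w)$, then $\theta(\sigma_w)$ is given by the transition maps $x(\beta+1)\to x(\beta)$. The successor map $\lambda\to\lambda$ is cofinal, so $\gamma\theta$ inverts $\sigma_w$.

Now $r$ has a fully faithful right adjoint $w\mapsto(w=w)$. The unit of this adjunction at an object $w_1\to w_0$ is the second of the two morphisms
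\[
(\emptyset\to w_0)\longrightarrow(w_1\to w_0)\longrightarrow(w_0=w_0).
\]
The first morphism is a pushout of $\sigma_{w_1}$, and the composite is $\sigma_{w_0}$. Hence $\gamma\theta$ inverts the unit. We get $\gamma\theta=\gamma'r$, where $\gamma'(w)=\gamma\theta(w=w)$ preserves $\kappa$-small colimits. This proves the claim.

The functors $\gamma\circ\const$, $\gamma$, $\gamma\theta$ and $\gamma'$ thus form a cocone from $\Ccal\otimes P_\lambda$ to $\Spc^\op$. Compose it with $f$ and restrict to $\kappa$-compact objects. For each vertex $v$ of $\Zcal$ we obtain a presheaf on the $\kappa$-compact objects of $Y(v)$ which takes $\kappa$-small colimits to limits. This is the same as an object $t_v$ of $Y(v)$ \cite[corollary 5.3.5.4]{HTT}. The right adjoints to the transition functors of $Y$ act on these presheaves by restriction. Therefore the $t_v$ assemble into an object $t'$ of the limit of $Y$ along right adjoints, which is $\colim Y$ \cite[section 5.5.3]{HTT}.

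Let $\iota:Y(0)\to\colim Y$ be the canonical functor. For $\kappa$-compact $z$ in $Y(0)$ we have natural equivalences
\[
\Hom(\iota z,t')=\Hom(z,t_0)=\Hom_\Ccal(f_0z,t).
\]
By assumption $\iota$ inverts $F\otimes y\to y$. It follows that $\Hom_\Ccal(-,t)$ inverts $F\otimes f_0y\to f_0y$. Since $t$ was arbitrary, $f_0y$ is $F$-acyclic.
\end{proof}

\begin{lemma}\label{lemma germ large}
Let $Y:\Zcal\to\Catcc$ be a diagram, and let $y$ be an object of $Y(0)$ whose image in $\colim Y$ is $F$-acyclic. Then there is a regular cardinal $\kappa$ such that for all regular $\lambda\geq\kappa$ and all morphisms $f:Y\to\Wcal\otimes P_\lambda$, the object $f_0(y)$ of $\Wcal$ is $F$-acyclic.
\end{lemma}
\begin{proof}
Diagrams with values in $\PrL$ are $\kappa_0$-compact in $\Funct(\Zcal,\Catcc)$, and are closed under small colimits. They generate, since they include the free diagrams on presentable categories. Hence $Y$ is a $\kappa_0$-filtered colimit of diagrams $Y_a:\Zcal\to\PrL$.

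By (P2), both $Y(0)$ and $\colim Y$ are the corresponding filtered colimits of underlying categories. We may therefore lift $y$ to an object $y_a$ of some $Y_a(0)$, and after increasing $a$ we may assume that the image of $y_a$ in $\colim Y_a$ is $F$-acyclic. Choose $\kappa$ so that $Y_a$ and $y_a$ satisfy the hypotheses of lemma \ref{lemma germ}.

Let $\lambda\geq\kappa$ and $f$ be given. Write $\Wcal$ as a $\kappa_0$-filtered colimit of presentable categories. As $Y_a$ is $\kappa_0$-compact, the composite $Y_a\to\Wcal\otimes P_\lambda$ factors through $\Ccal\otimes P_\lambda$ for one of these categories $\Ccal$. The image of $y_a$ in $\Ccal$ is $F$-acyclic by lemma \ref{lemma germ}, and hence so is its image $f_0(y)$ in $\Wcal$.
\end{proof}

\subsection{The obstruction}\label{sub obstruction}

\begin{notation}
Let $\Acal=\Funct(\Zcal,\Vcal)$. By (P3) this is a free presentable $\Vcal$-module. We denote by $\Phi:\Acal\to\Vcal$ the colimit functor, which is a morphism of $\Vcal$-modules. We denote by $\Kcal=\Acal\times_\Vcal0$ the submodule of diagrams with trivial colimit.
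\end{notation}

\begin{proposition}\label{prop obstruction}
Let $F$ be a space such that the unit of $\Wcal$ is not $F$-acyclic. Let $q:\Ccal\to\Acal$ be a morphism of $\Vcal$-modules with the following properties:
\begin{enumerate}[\normalfont (i)]
\item The essential image of $q$ contains $\Kcal$.
\item For each $c$ in $\Ccal$, all objects of the category $\Phi q(c)$ are $F$-acyclic.
\end{enumerate}
Then $\Ccal$ is not presentable.
\end{proposition}
\begin{proof}
Suppose that it is. By lemma \ref{lemma generation} we may choose a small set of generators $c_a$ for $\Ccal$, and for each $a$ a small set of generators for the presentable $\Wcal$-module $q(c_a)(0)$. By (ii) and (P2), lemma \ref{lemma germ large} applies to each of the latter generators. Let $\lambda$ be a regular cardinal which exceeds all the resulting bounds.

Let $\Ccal'\subset\Ccal$ consist of those objects $c$ such that, for every morphism $f:q(c)\to\Wcal\otimes P_\lambda$ in $\Acal$, the functor $f_0:q(c)(0)\to\Wcal$ takes values in $F$-acyclic objects. The $F$-acyclic objects form a submodule of $\Wcal$, so $\Ccal'$ contains each $c_a$ by the choice of $\lambda$.

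We claim that $\Ccal'$ is a submodule. It is closed under colimits by item (i) of lemma \ref{lemma generation}. Let $c$ be in $\Ccal'$ and let $v$ be in $\Vcal$. Each object of the category $v$ determines a morphism $\Wcal\to v$ in $\Vcal$, and hence a morphism $q(c)\to q(v\otimes c)$. By the same lemma, the images of these morphisms generate $q(v\otimes c)(0)=v\otimes_\Wcal q(c)(0)$ under colimits. Hence $v\otimes c$ is in $\Ccal'$, as claimed.

We conclude that $\Ccal'=\Ccal$. By lemma \ref{lemma vanishing} the diagram $\Wcal\otimes P_\lambda$ belongs to $\Kcal$, so by (i) it has the form $q(c)$. Taking $f$ to be the identity, we find that every object of $\Wcal$ is $F$-acyclic. This is a contradiction.
\end{proof}

Taking $F=\emptyset$ gives the following.

\begin{corollary}\label{coro kernel}
Let $q:\Ccal\to\Acal$ be a morphism of $\Vcal$-modules whose essential image is $\Kcal$. Then $\Ccal$ is not presentable. In particular, the cospan $\Acal\xrightarrow{\Phi}\Vcal\leftarrow0$ has no limit in $\Rcal$.
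\end{corollary}

\begin{remark}
The right adjoint to $\Phi$ is the diagonal functor, which is a morphism of $\Vcal$-modules. Thus both arrows of this cospan are right adjointable. The second one is also left adjointable.
\end{remark}

\section{Diagrams without limits}

We now look for diagrams of a prescribed shape to which proposition \ref{prop obstruction} applies. The difficulty is that their terms have to be presentable, while their limit has to detect the condition $\Phi(a)=0$. In \ref{sub posets} we do this for shapes which have no weakly initial object. In \ref{sub presheaves} we give a second construction, which sees parallel arrows and higher homotopies.

\subsection{Diagrams attached to posets}\label{sub posets}

\begin{proposition}\label{prop posets}
Let $D$ be a small poset with a least element and no greatest element. There is a diagram $N:D^\op\to\Rcal$ with the following property. For every small weakly contractible category $I$ and every functor $d:I\to D^\op$ which is surjective on objects, the diagram $N\circ d$ has no limit in $\Rcal$.
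\end{proposition}
\begin{proof}
Let $\Ecal$ be either $\Spc_*$ or $\Vcal$, and write $\Phi$ for the colimit functor on $\Funct(\Zcal,\Ecal)$. Let $X(\Ecal)$ be the category of triples $(a,x,\xi)$, with $a$ in $\Funct(\Zcal,\Ecal)$, $x$ in $\Funct(D,\Ecal)$, and $\xi:\const\Phi(a)\to x$. For $e$ in $D$, let $X_e(\Ecal)$ be the full subcategory defined by the conditions
\[
\colim_D x=0,\qquad \xi(e'')\text{ is an equivalence for all }e''\not\geq e .
\]
It is an $\Ecal$-submodule, and $X_{e'}(\Ecal)\subset X_e(\Ecal)$ whenever $e\leq e'$. The category $X_e(\Spc_*)$ is presentable, being a small limit of presentable categories along colimit preserving functors. We may thus define a diagram $N:D^\op\to\Rcal$ by
\[
N_e=\Vcal\otimes X_e(\Spc_*).
\]
The unit functor $\Spc_*\to\Vcal$ induces a compatible family of morphisms $N_e\to X(\Vcal)$, and the one indexed by $e$ lands in $X_e(\Vcal)$. Composing with the projection to $\Acal$ gives compatible morphisms $p_e:N_e\to\Acal$.

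Let $\Ccal$ be the limit of $N\circ d$ in $\Vcal\modd$. Since $I$ is weakly contractible, we obtain morphisms $\Ccal\to X(\Vcal)\to\Acal$. Denote the composite by $q$. By corollary \ref{coro kernel}, it suffices to show that the essential image of $q$ is $\Kcal$.

Let $(a,x,\xi)$ be in the image of $\Ccal$. As $d$ is surjective, this triple lies in every $X_e(\Vcal)$. As $D$ has no greatest element, for each $e''$ there is an $e$ with $e''\not\geq e$. Hence $\xi$ is an equivalence. Since $D$ is weakly contractible, we get $\Phi(a)=\colim_Dx=0$. So $q$ lands in $\Kcal$.

For the reverse inclusion we first work over $\Spc_*$. Let $\chi_e:D\to\Spc$ be the functor corepresented by $e$. Its colimit is contractible. For $a$ in $\Funct(\Zcal,\Spc_*)$ set
\[
s_e(a)=\bigl(a,\ \cofib(\chi_e\otimes\Phi(a)\to\const\Phi(a))\bigr),
\]
with $\xi$ the canonical map to the cofiber. This defines a colimit preserving section $s_e$ of the projection $X_e(\Spc_*)\to\Funct(\Zcal,\Spc_*)$.

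The second component $x$ of $s_e(a)$ vanishes on $D_{\geq e}$, so it is right Kan extended from the complement of $D_{\geq e}$. For any $(a',x',\xi')$ in $X_e(\Spc_*)$, the map $\xi'$ is an equivalence on that complement. Therefore composition with $\xi'$ gives an equivalence $\Hom(x',x)\to\Hom(\const\Phi(a'),x)$. This shows that $s_e$ is a fully faithful right adjoint to the projection.

For $e\leq e'$, define a colimit preserving functor $g:\Spc_*\to X_e(\Spc_*)$ by
\[
g(b)=\bigl(0,\ \cofib(\chi_{e'}\otimes b\to\chi_e\otimes b)\bigr).
\]
It does take values in $X_e(\Spc_*)$, since its second component vanishes outside $D_{\geq e}$ and has trivial colimit. The maps $\chi_{e'}\to\chi_e\to\ast$ give a cofiber sequence $g\Phi\to s_{e'}\to s_e$ of functors into $X_e(\Spc_*)$.

Tensoring with $\Vcal$ preserves adjunctions and cofiber sequences of colimit preserving functors. Using (P3), we obtain a fully faithful right adjoint $s_e:\Acal\to N_e$ to $p_e$. For each transition functor $u:N_{e'}\to N_e$ we also obtain a cofiber sequence
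\[
g\Phi\longrightarrow us_{e'}\longrightarrow s_e .
\]
The first term vanishes on $\Kcal$, so the second map is an equivalence on $\Kcal$. It follows that the full subcategories $s_e(\Kcal)\subset N_e$ form a subdiagram of $N$. The functors $p_e$ identify this subdiagram with the constant diagram with value $\Kcal$. Hence every object of $\Kcal$ lifts to $\Ccal$.
\end{proof}

\begin{remark}
Corollary \ref{coro kernel} and proposition \ref{prop posets} use only that $\Wcal$ is a nontrivial commutative algebra in $\Catcc$. So $\Rcal$ lacks pullbacks and sequential limits for every such $\Wcal$.
\end{remark}

\subsection{Diagrams attached to presheaves}\label{sub presheaves}

\begin{construction}\label{construction U}
For a space $S$, let $E_S$ be the pushout of categories
\[
E_S=(S\times[1])\sqcup_{S\times\partial[1]}\partial[1].
\]
A functor from $E_S$ to a cocomplete category is a pair of objects $b,y$ together with a map $S\otimes b\to y$. The formula shows that $S\mapsto E_S$ preserves weakly contractible colimits, and that $E_\ast=[1]$.

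Let $\Ucal(S)$ be the following subcategory of $\Funct(E_S,\Spc)$. Its objects are those for which $S\times b\to y$ is a monomorphism. Its morphisms are those for which the induced map $S\times b\to(S\times b')\times_{y'}y$ is an equivalence. Since monomorphisms of spaces are inclusions of summands, we have an equivalence
\[
\Spc\times\Spc\to\Ucal(S),\qquad(b,z)\mapsto\bigl(S\times b\to(S\times b)\sqcup z\bigr).
\]
In particular $\Ucal(S)$ is presentable, and its inclusion into $\Funct(E_S,\Spc)$ preserves colimits.

If $S'\to S$ is a monomorphism, then restriction along $E_{S'}\to E_S$ carries $\Ucal(S)$ into $\Ucal(S')$. In the coordinates above it is the colimit preserving functor
\[
(b,z)\mapsto\bigl(b,((S\setminus S')\times b)\sqcup z\bigr).
\]
Thus $\Ucal$ is a contravariant functor from spaces and monomorphisms to $\PrL$, and it is a subfunctor of $S\mapsto\Funct(E_S,\Spc)$.
\end{construction}

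\begin{proposition}\label{prop presheaves}
Let $I$ be a small weakly contractible category, and let $S$ be a presheaf on $I$ whose restriction maps are monomorphisms. Suppose that $S(i_0)\to\colim S$ is not a monomorphism for some $i_0$. Then there is a diagram $N:I\to\Rcal$ which has no limit in $\Rcal$, and which inverts every arrow inverted by $S$.
\end{proposition}
\begin{proof}
Some fiber $F$ of $S(i_0)\to\colim S$ is nonempty and not contractible. Replace $S$ by its fiber over the corresponding point of $\colim S$. Since colimits of spaces are universal, we may then assume that $\colim S$ is contractible and that $S(i_0)=F$.

Let $T_i=\Vcal\otimes\Ucal(S(i))$. By (P3) there are morphisms, natural in $i$,
\[
T_i\longrightarrow\Funct(E_{S(i)},\Vcal)\longrightarrow\Vcal,
\]
the second of which picks out the object $b$. Under the equivalence $T_i=\Vcal\times\Vcal$, the first sends $(b,z)$ to the inclusion $S(i)\otimes b\to(S(i)\otimes b)\sqcup z$, and the composite is the first projection. Hence
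\[
N_i=\Acal\times_\Vcal T_i
\]
is equivalent to $\Acal\times\Vcal=\Funct(\Zcal\sqcup\ast,\Vcal)$, which is presentable. The resulting diagram $N:I\to\Rcal$ inverts the arrows that $S$ inverts.

As $I$ is weakly contractible, the limit of $N$ in $\Vcal\modd$ is $\Ccal=\Acal\times_\Vcal\lim T$. Let $q:\Ccal\to\Acal$ be the projection. Its essential image contains $\Kcal$, since each object of $\Kcal$ may be paired with the zero object of $\lim T$.

Let $c$ be an object of $\Ccal$, and put $b=\Phi q(c)$. Consider the functor
\[
\lim T\longrightarrow\lim_i\Funct(E_{S(i)},\Vcal)=\Funct(E_{\colim S},\Vcal)=\Funct([1],\Vcal).
\]
It attaches to $c$ a morphism $b\to y$. Looking at the index $i_0$, we see that the composite $F\otimes b\to b\to y$ is the inclusion of a summand. Since $\Vcal$ is pointed, this inclusion has a retraction. Therefore $F\otimes b\to b$ has a retraction. It also has a section, because $F$ is nonempty. We conclude that $b$ is an $F$-acyclic object of $\Vcal$.

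Fix a point $s$ of $F$. If $F$ and $\Omega_sF$ both had the homology of a point, then $F$ would be simply connected, and hence contractible. So one of these two spaces, call it $F'$, does not have the homology of a point. By lemma \ref{lemma homology}, the unit of $\Wcal$ is not $F'$-acyclic. By lemma \ref{lemma descent}, for every $c$ all objects of $\Phi q(c)$ are $F'$-acyclic. Proposition \ref{prop obstruction} now shows that $\Ccal$ is not presentable.
\end{proof}

\section{Grounded categories}

This section completes the classification. In \ref{sub absolute} we show that limits of grounded shape always exist. In \ref{sub criterion} we prove a result about small categories, in which presentability plays no role, that recognizes grounded categories from their slices. We combine it with section 3 to prove theorem \ref{thm main} in \ref{sub classification}, and we prove theorem \ref{thm sieve} in \ref{sub sieve}.

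\subsection{Limits of grounded shape}\label{sub absolute}

\begin{proposition}\label{prop absolute}
Let $I$ be grounded. Then every $\PrL$-module in $\Catcc$ admits limits of shape $I$, and every morphism of $\PrL$-modules preserves them.
\end{proposition}
\begin{proof}
Let $\Ccal$ be such a module, and let $X\to I^\natural$ be an initial functor from a space. Since $\Ccal$ is idempotent complete, restriction gives an equivalence $\Funct(I^\natural,\Ccal)=\Funct(I,\Ccal)$. Limits of shape $I$ can therefore be computed over $I^\natural$, and then over $X$. So we may assume that $I=X$.

The diagonal $\PrL\to\Funct(X,\PrL)$ has right adjoint $\lim_X$. This is equivalent to $\colim_X$ by \cite[example 4.3.11]{HL}, so it preserves colimits. The category $\PrL$ is generated under colimits by dualizable objects. Over such a base, a colimit preserving right adjoint to a morphism of modules is again a morphism of modules \cite[proposition 5.5.3]{Ste}. We thus have an adjunction of $\PrL$-modules. Tensoring it with $\Ccal$ over $\PrL$ gives a right adjoint to the diagonal $\Ccal\to\Funct(X,\Ccal)$, and the adjunction is natural in $\Ccal$.
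\end{proof}

For $m\geq1$ the categories $m\PrL$ and $m\PrSt$ are commutative algebras over $\PrL$. The proposition therefore applies to all of their modules, and in particular to $\Rcal$.

\begin{lemma}\label{lemma fibration}
Let $p:E\to I$ be a right fibration of small categories. Every diagram $N:E\to\Rcal$ has a pointwise right Kan extension $p_*N$, whose value at $i$ is the limit of $N$ over the fiber $E_i$. Consequently, if $\Rcal$ admits limits of shape $I$, then it admits limits of shape $E$.
\end{lemma}
\begin{proof}
Cartesian lifts provide a right adjoint to the inclusion $E_i\to E\times_II_{i/}$, which is therefore initial. As $E_i$ is a space, the limits defining $p_*N$ exist by proposition \ref{prop absolute}. A limit of $p_*N$ is a limit of $N$.
\end{proof}

\subsection{A recognition criterion}\label{sub criterion}

\begin{notation}
We consider the following conditions on a small category $J$:
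\begin{enumerate}[(A)]
\item $J$ has a weakly initial object.
\item For every presheaf $S$ on $J$ whose restriction maps are monomorphisms, all the maps $S(j)\to\colim S$ are monomorphisms.
\end{enumerate}
\end{notation}

\begin{example}
The slices of $\omega^\op$ satisfy (B) but not (A). The slices of the opposite of the category of countable sets and injections satisfy (A) but not (B), as one sees from the tautological presheaf.
\end{example}

\begin{proposition}\label{prop criterion}
Let $I$ be a small weakly contractible category such that every slice $I_{/i}$ satisfies {\normalfont (A)} and {\normalfont (B)}. Then the terminal object of $\Funct(I,\Spc)$ is a retract of a corepresentable functor.
\end{proposition}

We need three lemmas, in each of which $I$ is as in the proposition.

\begin{lemma}\label{lemma topology}
The nonempty sieves form a Grothendieck topology on $I$, and on each of its slices. Constant presheaves are sheaves for these topologies.
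\end{lemma}
\begin{proof}
Let $L$ be a nonempty sieve in $I_{/i}$, and let $k\to i$ be weakly initial. Then $k\to i$ belongs to $L$ and factors through every $j\to i$. So the pullback of $L$ to $j$ is nonempty. The other axioms of a topology are immediate.

The object $k\to i$ also shows that $|L|$ is connected. Apply (B) to the subterminal presheaf on $I_{/i}$ defined by $L$, whose colimit is $|L|$. We find a monomorphism $\ast\to|L|$, so $|L|$ is contractible. This implies the sheaf condition for constant presheaves.
\end{proof}

\begin{lemma}\label{lemma truncated}
Every truncated sheaf of spaces on $I$, or on one of its slices, is constant.
\end{lemma}
\begin{proof}
We show by induction on $m\geq-2$ that, for all $i$, every $m$-truncated sheaf $X$ on $I_{/i}$ is constant. The case $m=-2$ is trivial, so let $m\geq-1$.

Given $j\to i$ and points $x,x'$ of $X(j)$, the spaces of paths between the restrictions of $x$ and $x'$ form an $(m-1)$-truncated sheaf on $I_{/j}$. This sheaf is constant by induction. So the restriction maps of $X$ induce equivalences on path spaces, which means that they are monomorphisms. By (B), the map from $X$ to the constant presheaf with value $Q=\colim X$ is a monomorphism.

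Its fiber $X_q$ over a point $q$ of $Q$ is a subterminal presheaf, and it is a sheaf by lemma \ref{lemma topology}. The colimit of $X_q$ is contractible, so $X_q$ is nonempty on some nonempty sieve. That sieve covers the terminal object of $I_{/i}$, and hence $X_q$ is terminal. Therefore $X$ is constant, which completes the induction.

Finally, a truncated sheaf on $I$ is constant on each slice, so it inverts all arrows of $I$. It is then constant because $I$ is weakly contractible.
\end{proof}

\begin{lemma}\label{lemma spheres}
Let $i,j$ be objects of $I$.
\begin{enumerate}[\normalfont (i)]
\item There is an object of $I$ which maps to both $i$ and $j$.
\item For every $l\geq0$ and every map $S^l\to\Hom_I(j,i)$, there is an arrow $j'\to j$ such that the composite $S^l\to\Hom_I(j',i)$ is nullhomotopic.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $l\geq-1$, with $S^{-1}=\emptyset$. Let $G$ be the pointwise $(l+1)$-truncation of $h_i$. Denote by $a$ the sheafification functor, which is left exact \cite[lemma 6.2.2.7]{HTT}. The sheaf $aG$ is $(l+1)$-truncated. By lemma \ref{lemma truncated} it is constant, say with value $Y$. For each $(l+1)$-truncated space $Y'$, lemma \ref{lemma topology} and the weak contractibility of $I$ give
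\[
\Hom(Y,Y')=\Hom(aG,\const Y')=\Hom(G,\const Y')=\Hom(h_i,\const Y')=Y'.
\]
Hence $Y$ is contractible, and $a$ inverts the diagonal map $G\to G^{S^l}$.

A map $S^l\to\Hom_I(j,i)$ gives a map $h_j\to G^{S^l}$. Let $G'=G\times_{G^{S^l}}h_j$. Then $aG'=ah_j$ has a section over $j$. The empty presheaf is a sheaf, so $G'$ is not empty. Thus there is an arrow $j'\to j$ over which our map lifts to $G$. For $l=-1$ this gives (i). For $l\geq0$ it gives (ii), since $(l+1)$-truncation does not affect homotopy classes of maps out of $S^l$.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop criterion}]
Pick an object $i$ of $I$ and a weakly initial object $k\to i$ of $I_{/i}$. By item (i) of lemma \ref{lemma spheres}, $k$ is weakly initial in $I$. Compose a weakly initial object $k'\to k$ of $I_{/k}$ with any arrow $k\to k'$. This gives an endomorphism $z$ of $k$ which factors through every arrow with target $k$.

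Let $H=\Hom_I(k,-)$, and let $z^*:H\to H$ be precomposition with $z$. Each $H(j)$ is nonempty. By item (ii) of lemma \ref{lemma spheres}, every map $S^l\to H(j)$ becomes nullhomotopic after composition with $z^*$. It follows that the telescope
\[
\Gamma=\colim\bigl(H\xrightarrow{z^*}H\xrightarrow{z^*}\cdots\bigr)
\]
is pointwise contractible, and so is the terminal functor.

Applying the same observation to the map $S^0\to H(k)$ given by $\id_k$ and $z$, we get a homotopy $z\simeq z^2$. The maps $z^*:H\to H$ out of the terms of the telescope are thus compatible up to homotopy. This is all that is needed to map out of a sequential colimit, so we obtain a map $\Gamma\to H$. It exhibits the terminal functor as a retract of $H$.
\end{proof}

\subsection{The classification}\label{sub classification}

\begin{proof}[Proof of theorem \ref{thm main}]
Item (i) implies (ii) by proposition \ref{prop absolute}, together with the fact that limits in $\Ccal$ are conical in $\psi_n(\Ccal)$ \cite[theorem 5.4.6]{Ste}. Clearly (ii) implies (iii). Item (iii) implies (iv) because $(n-1)\PrL$ is a presentable $n$-category.

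Assume (iv), and choose $\Wcal$ in notation \ref{notation base} so that $\Rcal$ admits limits of shape $I$. By lemma \ref{lemma fibration}, it admits limits of shape $I_{/i}$ for every $i$. These slices have terminal objects, so they are weakly contractible. They satisfy (B) by proposition \ref{prop presheaves}. Let $D$ be the poset reflection of $(I_{/i})^\op$. It has a least element, so by proposition \ref{prop posets} it has a greatest element. This says that $I_{/i}$ satisfies (A).

Let $\ell:I\to|I|$ be the canonical functor, and let $I_x$ be its fiber over a point $x$. We have $I=\colim_{x\in|I|}I_x$. Taking geometric realizations identifies $|I_x|$ with a fiber of the identity of $|I|$, so $I_x$ is weakly contractible. The functor $I_x\to I$ is both a left and a right fibration. In particular, the slices of $I_x$ are slices of $I$. By proposition \ref{prop criterion}, the terminal functor on $I_x$ is a retract of a corepresentable functor.

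Take left Kan extensions along $I_x\to I$. Corepresentable functors go to corepresentable functors, and the terminal functor goes to $\Hom_{|I|}(x,\ell(-))$. The latter is therefore corepresented by an object of $I^\natural$. This holds for every $x$, so the extension $I^\natural\to|I|$ of $\ell$ has a left adjoint. Left adjoints are initial, and hence $I$ is grounded.
\end{proof}

\begin{proof}[Proof of corollary \ref{coro examples}]
Initial functors induce equivalences on geometric realizations. So a weakly contractible category $I$ is grounded if and only if $I^\natural$ has an initial object. The walking cospan, the simplex category and $\mu^\op$ are weakly contractible and idempotent complete, and they have no initial object. Products exist by proposition \ref{prop absolute}, so the existence of equalizers would imply that of pullbacks.

Finally, posets are idempotent complete. A functor from a connected space to a connected poset is constant, and if it is initial then its value is a least element. Conversely, if each component has a least element, then the inclusion of the set of these elements is initial.
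\end{proof}

\subsection{Partially adjointable diagrams}\label{sub sieve}
We use the following part of the passage to adjoints theorem \cite[theorem 5.5.14]{Ste}, applied to $\psi_{n+1}(\Rcal)$. The subcategory of $\Rcal$ with all objects and the left adjointable arrows has small limits, and its inclusion into $\Rcal$ preserves them.

\begin{proof}[Proof of theorem \ref{thm sieve}]
The statement just recalled shows that (ii) implies (i). Assume (i), and fix an object $i$ of $I$.

We claim that every diagram $N:I_{/i}\to\Rcal$ which inverts the arrows of $L_{/i}$ has a limit. Let $M:I\to\Rcal$ be its right Kan extension, as in lemma \ref{lemma fibration}, and let $u:j\to j'$ be an arrow of $L$. The object $M(j')$ is the limit of the objects $N(v)$, as $v$ ranges over the space $\Hom_I(j',i)$. The component of $M(u)$ at $v$ is the composite
\[
M(j)\longrightarrow N(vu)\longrightarrow N(v).
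\]
The second arrow is an equivalence. The first is a projection from a limit over a space, so it is left adjointable by the passage to adjoints theorem. Another application of that theorem shows that $M(u)$ is left adjointable. By (i), the diagram $M$ has a limit, and the claim follows.

Next, $I_{/i}$ cannot contain disjoint nonempty sieves $L_1$ and $L_2$ with $L_{/i}\subset L_1\cup L_2$. To see this, let $D$ be the poset $1>0<2$. Send $L_1$ to $1$, $L_2$ to $2$, and all other objects to $0$. This defines a functor $I_{/i}\to D^\op$ which inverts the arrows of $L_{/i}$. It is surjective, because the terminal object lies in neither sieve. Proposition \ref{prop posets} would then contradict the claim.

This has two consequences. First, $L_{/i}$ has at most one component, since unions of its components are sieves. Second, if $L_{/i}$ is nonempty and $j\to i$ is an arrow, then $L_{/j}$ is nonempty. Otherwise we could take $L_1=L_{/i}$ and let $L_2$ be the sieve generated by $j\to i$. Conversely, if $L_{/j}$ is nonempty then so is $L_{/i}$. Since $I$ is connected and $L$ is nonempty, we conclude that $L_{/i}$ is nonempty and connected for every $i$.

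Finally, apply proposition \ref{prop presheaves} to the subterminal presheaf on $I_{/i}$ defined by $L_{/i}$. Together with the claim, it shows that there is a monomorphism $\ast\to|L_{/i}|$. Hence every $L_{/i}$ is weakly contractible, and $L\to I$ is initial by \cite[theorem 4.1.3.1]{HTT}.
\end{proof}

\section{Hom objects}

In this section we dualize corollary \ref{coro kernel}. In \ref{sub dual} we realize $\Kcal$ as the dual of a presentable module, and in \ref{sub unit} we use that module to produce a large supply of endomorphisms of a monoidal unit.

For objects $x,y$ of an $\Rcal$-module, we denote by $\shom(x,y)$ the object of $\Vcal\modd=\Ind_{\kappa_0}(\Rcal)$ which represents the functor $r\mapsto\Hom(r\otimes x,y)$ on $\Rcal$. We write $1=\Vcal$ for the unit of $\Rcal$. In the stable case, a module over $\Vcal$ or $\Rcal$ is presentable if and only if it is presentable over $(n-1)\PrL$ or $n\PrL$, respectively \cite[proposition 5.1.14 and remark 5.2.4]{Ste}. So presentability has only one meaning below.

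\subsection{A module with nonpresentable dual}\label{sub dual}

\begin{notation}
The module $\Acal$ is dualizable, with dual $\Acal^\vee=\Funct(\Zcal^\op,\Vcal)$. We denote by $\Mcal$ the cofiber in $\Rcal$ of $\Phi^\vee:1\to\Acal^\vee$.
\end{notation}

\begin{proof}[Proof of theorem \ref{thm hom}, item (i)]
The functor $\shom(-,1)$ takes colimits to limits. Hence $\shom(\Mcal,1)$ is the fiber of $\Phi$, which is $\Kcal$. This is not presentable by corollary \ref{coro kernel}.
\end{proof}

\subsection{Endomorphisms of the unit}\label{sub unit}

\begin{construction}
Let $\Bcal$ be the commutative algebra in $\Rcal\modd$ freely generated by a morphism $\mu:1\to\Mcal$. Explicitly,
\[
\Bcal=\Rcal\otimes_{\Sym(\Rcal\otimes\Pcal(\partial[1]))}\Sym(\Rcal\otimes\Pcal([1])),
\]
where the map to $\Rcal$ picks out the objects $1$ and $\Mcal$. It is built from presentable $\Rcal$-modules by tensor products and small colimits, so it is presentable. We write $\End_\Bcal(1)$ for the object $\shom(1,1)$ computed in $\Bcal$.
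\end{construction}

\begin{proof}[Proof of theorem \ref{thm hom}, item (ii)]
Taking $\Rcal=n\PrSt$, it suffices to show that $\End_\Bcal(1)$ is not presentable.

Let $\Bcal_1$ and $\Bcal_2$ be the categories of modules in $\Rcal$ over the free commutative algebras $\Sym(\Acal)$ and $\Sym(1)$. The endomorphism objects of their units are these two algebras. The inclusion $\Acal\to\Sym(\Acal)$ defines a morphism $\Acal\to1$ in $\Bcal_1$, whose transpose is a morphism $1\to\Acal^\vee$. Its composite with $\Acal^\vee\to\Mcal$ is classified by a map of commutative $\Rcal$-algebras $\Bcal\to\Bcal_1$. Consider the composite
\[
q:\End_\Bcal(1)\longrightarrow\Sym(\Acal)\longrightarrow\Acal ,
\]
where the second arrow is the projection onto the summand of degree one. By corollary \ref{coro kernel}, it is enough to show that the essential image of $q$ is $\Kcal$.

Let $k$ be an object of $\Kcal$. The corresponding morphism $\Acal^\vee\to1$ factors through a morphism $\bar k:\Mcal\to1$. The composite $\bar k\mu$ is an object of $\End_\Bcal(1)$. Its image in $\Sym(\Acal)$ is the object $k$, placed in degree one. Hence $q(\bar k\mu)=k$.

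Conversely, extension of scalars along $\Sym(\Phi)$ gives a map $\Bcal_1\to\Bcal_2$. The image of $\mu$ in $\Bcal_2$ factors through the composite $1\xrightarrow{\Phi^\vee}\Acal^\vee\to\Mcal$, so it is the zero morphism. Thus $\Bcal\to\Bcal_2$ factors through the map $\Bcal\to\Rcal$ which classifies the zero morphism. On endomorphisms of units, this says that the composite
\[
\End_\Bcal(1)\longrightarrow\Sym(\Acal)\xrightarrow{\Sym(\Phi)}\Sym(1)
\]
factors through the summand of degree zero. Its component of degree one is $\Phi q$, which therefore vanishes. So $q$ lands in $\Kcal$, as desired.
\end{proof}

\begin{thebibliography}{HTT}

\bibitem[Aok]{Aok} K. Aoki, \emph{Higher presentable categories and limits}, arXiv:2510.13503, 2025.

\bibitem[BD]{BD} M. Barr and R. Diaconescu, \emph{Atomic toposes}, J. Pure Appl. Algebra \textbf{17} (1980), 1--24.

\bibitem[BM]{BM} S. Ben-Moshe, \emph{Categorical ambidexterity}, arXiv:2411.17281, 2024.

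\bibitem[HL]{HL} M. Hopkins and J. Lurie, \emph{Ambidexterity in $K(n)$-local stable homotopy theory}, preprint, 2013.

\bibitem[HA]{HA} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem[HTT]{HTT} J. Lurie, \emph{Higher topos theory}, Annals of Mathematics Studies, vol. 170, Princeton University Press, 2009.

\bibitem[Ste]{Ste} G. Stefanich, \emph{Presentable $(\infty,n)$-categories}, arXiv:2011.03035, 2020.

\end{thebibliography}

\end{document}
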